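\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Formal Decomposition and WKB Solutions\\ of Non-holonomic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\eop}{\hfill$\Box$\bigbreak}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}
\maketitle

\section{Introduction}

A linear ordinary differential equation with a small parameter $t$ has a full set of formal solutions
\begin{equation}\label{wkb}
e^{Q}\sum_{j\ge j_0}u_j(x)\,t^{j/q},\qquad Q=\sum_{j=1}^{m}Q_j(x)\,t^{-j/q}.
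\end{equation}
We call these WKB series. Their phases $Q$ are found by Newton polygons, and the equation splits into blocks indexed by them. This is the theory of Hukuhara, Turrittin and Levelt \cite{Wasow}, \cite{Levelt}. It extends to holonomic systems, which are generically connections of finite rank.

Oaku, Takayama and Tsai \cite{OTT} solved holonomic systems in polynomials and rational functions. They introduced a parameter by $x\mapsto t^wx$ and used the fact that the leading term of a solution satisfies the Gr\"obner deformation of the system. They also computed the dimension of $\Hom(M,N)$, in analogy with Singer's work on factorization \cite{Singer}. We study formal solutions, homomorphisms and factorization without the assumption of holonomicity.

The difficulty comes from multiple characteristics. For a single equation, phases with fractional powers are classical \cite{FS}. Matsumoto \cite{Mat} gave formal normal forms for determined systems. For holonomic microdifferential systems there is the work of Malgrange \cite{Mal}, Rodrigues and Honda. The structure theorem of Sato, Kawai and Kashiwara \cite{SKK} covers overdetermined systems, but uses operators of infinite order, which erase the fractional terms of $Q$. The closest result to ours is due to Grigoriev \cite{Gr}, who proved that every system of infinite rank in \emph{two} variables has a ``fractional-derivatives series'' solution. He also asked how to count these solutions with multiplicities, as one counts Puiseux roots.

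Our aim is to treat all linear systems, with any number of variables, unknowns and equations, and with any multiplicities. The main result, Theorem \ref{main}, says that WKB series form an injective cogenerator. In other words, every system with a parameter is determined by its WKB solutions, and every compatible inhomogeneous system can be solved in WKB series.

In section 2 we prove injectivity and show that every solution of a Gr\"obner deformation lifts. In section 3 we prove a Levelt--Turrittin decomposition for arbitrary systems. A system of multiplicity $\mu$ has exactly $\mu$ \emph{types}, counted with multiplicity. They are involutive Puiseux deformations of the branches of the characteristic variety. They classify the system at generic characteristic points under formal transformations of finite order, and we give an algorithm that computes them.

In section 4 we show that the types are exactly the eikonal equations of the generic WKB solutions, and we deduce the main result. It follows that Grigoriev's existence theorem holds in any number of variables. That question is raised in \cite[Remark 4.10]{Gr}. The introduction of \cite{Gr} asserts a negative answer, and Corollary \ref{grig} corrects this assertion. In section 5 we bound $\dim\Hom(M,N)$ for a class of non-holonomic modules, and we extend the factorization algorithm of Grigoriev and Schwarz \cite{GS} beyond square-free symbols.

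Our method is to regard a system as a connection of finite rank over a complete valued skew field. The splitting step is adapted from the classical one, and the use of a trace to prove involutivity goes back to \cite{GQS} and \cite{Gab}. All series in this paper are formal. We make no claim about convergence or about turning points.

\section{Lifting solutions by Gr\"obner deformations}

\noindent\textbf{Notation}: Let $K$ be a field of characteristic $0$ with commuting derivations $\partial_1,\dots,\partial_n$. The main example is $\kk(x_1,\dots,x_n)$. Put
$$R=K\langle\partial_1,\dots,\partial_n\rangle,\qquad \hat K=K((t)),\qquad \hat R=\hat K\langle\partial_1,\dots,\partial_n\rangle,$$
where $t$ is a constant. The rings $R$ and $\hat R$ are Noetherian. We write $s=t^{1/q}$, where the integer $q$ is enlarged when necessary. The valuation $v$ is normalized by $v(t)=1$.

A differential field $\Omega$ is \emph{differentially closed} if, for every differentially finitely generated domain $A$ over $\Omega$ and every nonzero $f\in A$, some differential $\Omega$-homomorphism $A\to\Omega$ does not kill $f$. Such a field is algebraically closed. We fix a universal extension $U$ of $K$ \cite[Ch.~III]{Kol}. It is differentially closed, and every finitely generated differential field extension of $K$ embeds in it. For a finite sum $Q=\sum_{j>0}Q_jt^{-j/q}$ with $Q_j\in U$, put
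$$W_Q=e^Q\bigcup_{q'}U((t^{1/q'})),\qquad W=\bigoplus_QW_Q .$$
These are $\hat R$-modules by the rule $\partial_i(e^Qu)=e^Q(\partial_iu+(\partial_iQ)u)$.

We begin with a standard lemma.

\begin{lemma}\label{poincare}
Let $\Omega$ be differentially closed for a finite set $\Delta$ of commuting derivations.
\begin{enumerate}
\item[\rm(a)] $\Omega$ is an injective $\Omega\langle\Delta\rangle$-module.
\item[\rm(b)] Let $C_i=X_i+\Gamma_i$, $1\le i\le c$, be commuting operators on $\Omega^r$. Here the $X_i$ are linearly independent $\Omega$-linear combinations of $\Delta$, and the $\Gamma_i$ are matrices over $\Omega$. Then the Koszul complex of the $C_i$ on $\Omega^r$ is exact in positive degrees, and their common kernel contains a basis of $\Omega^r$.
\end{enumerate}
\end{lemma}

\pf (a) Let $M'\subset M$ be finitely generated modules and let $\varphi:M'\to\Omega$ be a homomorphism. The elements $m-\varphi(m)$, $m\in M'$, generate a differential ideal of ${\rm Sym}_\Omega M$. The quotient is a polynomial ring over $\Omega$, so it has a differential $\Omega$-point. This point extends $\varphi$, and Baer's criterion applies.

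(b) Let $m_1,\dots,m_r$ be $\Omega$-linearly independent elements of a finitely generated module $M$. A suitable point of ${\rm Sym}_\Omega(M^r)$ gives homomorphisms $\varphi_j:M\to\Omega$ with $\det(\varphi_j(m_l))\ne0$. In particular $\Omega\langle\Delta\rangle$ acts faithfully on $\Omega$, so the $C_i$ commute as matrices over this ring.

The symbols of the $X_i$ form a regular sequence. Hence the Koszul complex of right multiplication by the $C_i$ on $\Omega\langle\Delta\rangle^r$ is a free resolution of a module $M$ whose $r$ generators are linearly independent over $\Omega$. Now use (a) and the preceding paragraph.\eop

We use the following \emph{lifting principle}. Let $\mathcal C$ be a complex of $s$-adically complete $\mathbf Q[s]$-modules without $s$-torsion, and suppose that $\mathcal C/s\mathcal C$ is exact in positive degrees. Then so is $\mathcal C$, by successive approximation. Consequently $H^0(\mathcal C)\to H^0(\mathcal C/s\mathcal C)$ is onto.

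\begin{proposition}\label{inj}
The modules $W_Q$ and $W$ are injective over $\hat R$ and over $R$.
\end{proposition}

\pf Over a Noetherian ring, direct sums and directed unions of injective modules are injective. The ring $\mathcal R=U((s))\langle\partial\rangle$ is free as a right module over $\hat R$ and over $R$. It therefore suffices to show that $e^QU((s))$ is injective over $\mathcal R$ when $Q\in U[s^{-1}]$. The automorphism $\partial_i\mapsto\partial_i+\partial_iQ$ reduces us to $Q=0$.

A finitely generated $\mathcal R$-module has the form $M_0[s^{-1}]$, where $M_0$ is finitely generated over $U[[s]]\langle\partial\rangle$ and has no $s$-torsion. Let $P_\bullet$ be a resolution of $M_0$ by free modules of finite rank. Then $P_\bullet/sP_\bullet$ resolves $M_0/sM_0$. By Lemma \ref{poincare}(a), the lifting principle applies to $\Hom(P_\bullet,U[[s]])$. Inverting $s$ gives the vanishing of the higher Ext groups.\eop

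For a left ideal $J\subset\hat R$, put $J_0=J\cap K[[t]]\langle\partial\rangle$, and let ${\rm in}(J)\subset R$ be the image of $J_0$ modulo $t$.

\begin{corollary}
Every solution of ${\rm in}(J)$ in $U$ is the constant term of a solution of $J$ in $U[[t]]$.
\end{corollary}

\pf Use the surjectivity on $H^0$ in the preceding proof, with $M_0=U[[t]]\otimes_{K[[t]]}(K[[t]]\langle\partial\rangle/J_0)$.\eop

When $J$ comes from an ideal $I$ of the Weyl algebra by $x\mapsto t^wx$, the ideal ${\rm in}(J)$ is the Gr\"obner deformation $R\cdot{\rm in}_{(-w,w)}(I)$. Thus the corollary is a formal converse to \cite[Proposition 2.1]{OTT}. It says nothing when ${\rm in}(J)=R$, as for $t\partial_1-1$. Our problem is then to find a phase $Q$.

\section{Decomposition by Newton polygons}

\subsection{Connections over a skew field}

Let $M\ne0$ be a finitely generated $\hat R$-module. Let $d$ and $\mu$ be the Krull dimension and the multiplicity of $\gr M$ over $\hat K[\xi_1,\dots,\xi_n]$, for a good filtration by order. We call them the dimension and the multiplicity of $M$, and use the same terms for $R$-modules. The case $d=0$ is that of finite rank. Put
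$$c=n-d,\qquad \partial'=(\partial_{c+1},\dots,\partial_n),\qquad \xi'=(\xi_{c+1},\dots,\xi_n),\qquad B=\hat K\langle\partial'\rangle .$$
Unless stated otherwise, derivations indexed by $i,j$ have $i,j\le c$, and those indexed by $k,l$ have $k,l>c$.

Let $E$ be the algebraic closure of $K(\xi')$. It carries the commuting derivations $\partial_1,\dots,\partial_n$, which kill $\xi'$, and $\partial_{\xi_k}$. Let $h=t^\nu$, with $\nu\ge1$ an integer to be chosen. We give $\OO=E[[s]]$ and $F=E((s))$ the usual product of symbols,
\begin{equation}\label{star}
f*g=\sum_{\beta\in\mathbf N^d}\frac{h^{|\beta|}}{\beta!}\,(\partial_{\xi'}^\beta f)(\partial'^{\beta}g),
\end{equation}
and omit the star for products in $F$. Then $F$ is a complete valued skew field with central uniformizer $s$, and
\begin{equation}\label{bracket}
[f,g]\equiv h\{f,g\}\bmod h^2,\qquad \{f,g\}=\sum_k(\partial_{\xi_k}f\,\partial_kg-\partial_{\xi_k}g\,\partial_kf),
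\end{equation}
for $f,g\in\OO$. Each $\partial_i$ is a derivation of $F$. We embed $B$ in $F$ by $\partial_k\mapsto\xi_k/h$.

A \emph{lattice} in a finite-dimensional left $F$-space is the $\OO$-span of a basis. Since $\OO$ is a principal ideal domain on both sides, any $\OO$-submodule lying between two lattices is a lattice. A \emph{connection} is such a space $V$ with commuting additive operators $\nabla_1,\dots,\nabla_c$ such that
$$\nabla_i(fw)=\partial_i(f)w+f\nabla_iw\qquad(f\in F,\ w\in V)$$
and such that some lattice is stable under all $h\nabla_i$.

\begin{proposition}\label{loc}
After a $\mathbf Q$-linear change of $\partial_1,\dots,\partial_n$, the module $M$ is finitely generated of rank $\mu$ over $B$. For large $\nu$, the space
$$V(M)=F\otimes_BM,\qquad \nabla_i(f\otimes m)=\partial_i(f)\otimes m+f\otimes\partial_im,$$
is a connection of dimension $\mu$. If $M=\hat K\otimes_KM'$ for an $R$-module $M'$, one can take $\nu=1$.
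\end{proposition}

\pf Let $G\subset\gr M$ be the $K[[t]][\xi]$-module spanned by finitely many homogeneous generators. Its graded pieces are free over $K[[t]]$, so $G/tG$ has the same Hilbert function as $\gr M$. By Noether normalization, $G/tG$ is finite over $K[\xi']$ after a generic $\mathbf Q$-linear change. Nakayama's lemma in each degree shows that $G$ is finite over $K[[t]][\xi']$.

Lift homogeneous generators of $G$ over this ring, of degrees $r_p$, to elements $m_p\in M$. They generate $M$ over $B$. Comparing Hilbert functions shows that the rank of $M$ over $B$ is $\mu$. We have
$$\partial_im_p=\sum_{p'}b_{ipp'}m_{p'},\qquad b_{ipp'}\in B,\qquad {\rm ord}\,b_{ipp'}\le r_p+1-r_{p'},$$
where the terms of order exactly $r_p+1-r_{p'}$ have coefficients in $K[[t]]$. Hence $h^{r_p+1-r_{p'}}b_{ipp'}\in\OO$ for large $\nu$, and for $\nu=1$ if all the data are defined over $K$. The elements $h^{r_p}\otimes m_p$ then span a lattice stable under all $h\nabla_i$.\eop

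For an $R$-module $M'$ we always take $\nu=1$ and write $V(M')=V(\hat K\otimes_KM')$.

\subsection{The decomposition theorem}

First consider one operator $\nabla=\nabla_i$. For $a\in h^{-1}\OO$ put $D=\nabla-a$. Then
$$D(fw)=\delta(f)w+fDw,\qquad \delta(f)=\partial_i(f)-[a,f].$$
The essential point is that $\delta(\OO)\subset\OO$, by (\ref{bracket}). We say that a $\nabla$-stable subspace is \emph{of type $a$} if it has a $D$-stable lattice. This depends only on $a$ modulo $\OO$. The property passes to stable subspaces, quotients and finite sums.

A nonzero space has at most one type. Indeed, suppose that $\Lambda$ is stable under $\nabla-a$ and that $v(a-b)<0$. Then $\nabla-b$ lowers the $\Lambda$-valuation of every nonzero vector by $|v(a-b)|$, so it preserves no lattice. It follows that a linear map commuting with $\nabla$ between spaces of different types is zero, and that a sum of subspaces of different types is direct.

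\begin{lemma}\label{one}
After enlarging $q$, the space $V$ is a sum of $\nabla$-stable subspaces each of which has a type.
\end{lemma}

\pf We may assume that $V$ is generated by one vector $w$ under $F$ and $\nabla$. We use induction on $r=\dim V$. For $D=\nabla-a$, the vectors $w,\dots,D^{r-1}w$ form a basis. Write
$$D^rw+p_1D^{r-1}w+\dots+p_rw=0,\qquad \sigma=\sigma(a)=\max_{1\le m\le r}\{0,\,-v(p_m)/m\}.$$
If $\sigma=0$, then $V$ is of type $a$.

Suppose that $\sigma>0$. Adjoin $t^\sigma$ to $F$ and put $T=t^\sigma D$. The lattice $\Lambda$ spanned by $w,\dots,T^{r-1}w$ is $T$-stable. The induced map $\bar T$ on $\Lambda/s\Lambda$ is $E$-linear. Its characteristic polynomial is the reduction of $Y^r+\sum t^{m\sigma}p_mY^{r-m}$, so $\bar T$ is not nilpotent. Hence $\sigma(a)$ is the least $\rho\ge0$ for which $v(D^m\Lambda)+m\rho$ is bounded below as $m\to\infty$. This description does not depend on the lattice. In particular $\sigma\le\nu$, because $hD$ preserves a lattice.

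\emph{Case 1: $\bar T$ has a single eigenvalue $\lambda$.} Then $\lambda\ne0$, and $t^\sigma p_1$ reduces to $-r\lambda$. So $\sigma=-v(p_1)$ and no enlargement of $q$ was needed. Replace $a$ by $a+\lambda t^{-\sigma}\in h^{-1}\OO$. Since $(T-\lambda)^r\Lambda\subset s\Lambda$, the new value of $\sigma$ is smaller. As long as this case occurs, $\sigma$ decreases through positive elements of the fixed group $\frac1q\mathbf Z$. Starting from $a=0$, we therefore reach $\sigma=0$ or Case 2 after finitely many steps.

\emph{Case 2: $\bar T$ has several eigenvalues.} Choose a basis of $\Lambda$, written as a column $\mathbf w$, such that $T\mathbf w=A\mathbf w$ and $\bar A$ consists of two diagonal blocks with disjoint spectra. Let $H$ be a matrix over $E$ and let $m\ge1$. Replacing $\mathbf w$ by $(1+s^mH)\mathbf w$ replaces $A$ by
$$A+s^m(H\bar A-\bar AH)\pmod{s^{m+1}}.$$
The map $H\mapsto H\bar A-\bar AH$ is bijective on the off-diagonal blocks, so these blocks of $A$ can be removed order by order. The changes of basis converge, and $V$ is a direct sum of two smaller stable subspaces. Each is a quotient of $V$, hence has one generator, and the induction hypothesis applies.\eop

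For $a=(a_1,\dots,a_c)\in(h^{-1}\OO)^c$ put
$$\alpha_i=ha_i,\qquad D_i=\nabla_i-a_i,\qquad \delta_i=\partial_i-[a_i,\,\cdot\,].$$
Then $[D_i,D_j]$ is left multiplication by
$$\omega_{ij}=\partial_j(a_i)-\partial_i(a_j)+[a_i,a_j]\in F.$$

\begin{theorem}\label{dec}
After enlarging $q$, every connection has a unique decomposition
$$V=\bigoplus_aV_a,\qquad a\in(h^{-1}\OO/\OO)^c,$$
into subconnections such that $V_a$ has a lattice stable under all $\nabla_i-a_i$. If $V_a\ne0$, then $\omega_{ij}\in\OO$, that is,
\begin{equation}\label{inv}
\partial_j\alpha_i-\partial_i\alpha_j+\{\alpha_i,\alpha_j\}\equiv0\pmod h .
\end{equation}
\end{theorem}

\pf By Lemma \ref{one}, $V$ is the direct sum of its largest subspaces $V'$ of the various types for $\nabla_1$. The map $V'\to V/V'$ induced by $\nabla_j$ is $F$-linear and commutes with $\nabla_1$. It is therefore zero, so $V'$ is a subconnection. Repeating this with $\nabla_2,\dots,\nabla_c$ gives a decomposition in which each $D_i$ \emph{separately} preserves a lattice of $V_a$. Such a decomposition is unique. It remains to prove $\omega_{ij}\in\OO$ and to find a common lattice.

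Let $V_a\ne0$ and let $\sigma\in[0,\nu]$ be rational. We prove two implications, adjoining powers of $t$ as needed.

(i) \emph{If some lattice is stable under all $t^\sigma D_i$, then $v(\omega_{ij})\ge-\sigma$.} Write $D_i\mathbf w=A_i\mathbf w$ in a basis of that lattice, so that $v(A_i)\ge-\sigma$. Then
$$\omega_{ij}\cdot I=\delta_i(A_j)-\delta_j(A_i)+A_jA_i-A_iA_j .$$
Take traces. The first two terms on the right have valuation at least $-\sigma$. The trace of $A_jA_i-A_iA_j$ is a sum of commutators of entries. By (\ref{bracket}) its valuation is at least $\nu-2\sigma\ge-\sigma$. Since the characteristic is $0$, (i) follows.

(ii) \emph{If all $v(\omega_{ij})\ge-\sigma$, then some lattice is stable under all $T_i=t^{\sigma/2}D_i$.} We have $[T_i,T_j]\in\OO$ and $[T_i,\OO]\subset\OO$. Thus the ordered monomials $T^\kappa=T_1^{\kappa_1}\cdots T_c^{\kappa_c}$ span a ring over $\OO$. Fix a lattice $\Lambda$. Each $T_i$ preserves some lattice, so there is a $p$ with $T_i^m\Lambda\subset s^{-p}\Lambda$ for all $i$ and $m$. Hence $\sum_\kappa\OO T^\kappa\Lambda$ lies between $\Lambda$ and $s^{-cp}\Lambda$, and it is the required lattice.

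The hypothesis of (i) holds for $\sigma=\nu$. Alternating (i) and (ii) gives $v(\omega_{ij})\ge-\nu/2^m$ for every $m$, so $\omega_{ij}\in\OO$. Finally apply (ii) with $\sigma=0$.\eop

We call the classes $a$ with $V(M)_a\ne0$ the \emph{types} of $M$, and $\mu_a=\dim V(M)_a$ their multiplicities. Thus $\sum\mu_a=\mu$. Let $q_a$ be the least common denominator of the exponents of $t$ in $a$. The substitutions $s\mapsto\varepsilon s$ with $\varepsilon^q=1$ permute the types and preserve multiplicities. The orbit of $a$ has $q_a$ elements, so
$$q_a\,\mu_a\le\mu .$$

\begin{remark}\label{char}\rm
Let $M$ be an $R$-module, and let $\Lambda$ be the lattice of Proposition \ref{loc} with $q=1$. The natural map $E\otimes_{K[\xi']}\gr M\to\Lambda/t\Lambda$ is onto, hence bijective by dimension. It carries $\xi_i$ to $t\nabla_i$. The reductions of any two stable lattices have the same composition factors. So the equations $\xi_i=\alpha_i|_{s=0}$, counted $\mu_a$ times, describe the branches of the $d$-dimensional part of the characteristic cycle. Modulo $s$, formula (\ref{inv}) is the involutivity theorem \cite{SKK}, \cite{Gab} for these components. The full congruence refines it.
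\end{remark}

Let $X_i=\partial_i-\{\alpha_i|_{s=0},\,\cdot\,\}$ be the reduction of $\delta_i$ modulo $s$. These derivations are linearly independent. They commute, because $[\delta_i,\delta_j]=[\omega_{ij},\,\cdot\,]$ maps $\OO$ into $h\OO$. For an $R$-module they span the characteristic foliation of the branch. If we allow integration along them, the types become a complete invariant.

\begin{theorem}\label{normal}
Let $\tilde E$ be a differentially closed extension of $E$, and give $\tilde F=\tilde E((s))$ the product (\ref{star}). For each class $a$ satisfying (\ref{inv}) there is a one-dimensional connection $L_a$ over $\tilde F$, of type $a$, such that for every connection $V$ and suitable $q$,
$$\tilde F\otimes_FV\simeq\bigoplus_aL_a^{\oplus\dim V_a}.$$
\end{theorem}

\pf We first choose a representative of $a$ over $\tilde F$ with $\omega_{ij}=0$. Suppose that $\omega_{ij}\equiv s^mg_{ij}\bmod s^{m+1}$ with $m\ge0$ and $g_{ij}\in\tilde E$. By the Jacobi identity, $(g_{ij})$ is a $2$-cocycle in the Koszul complex of the $X_i$. Lemma \ref{poincare}(b) gives $b_i\in\tilde E$ with $g_{ij}=X_ib_j-X_jb_i$. Replacing $a_i$ by $a_i+s^mb_i$ replaces $\omega_{ij}$ by
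$$\omega_{ij}-s^m(\delta_ib_j-\delta_jb_i)+s^{2m}[b_i,b_j]\equiv0\pmod{s^{m+1}}.$$
In the limit $\omega_{ij}=0$, and $\nabla_i\ell=a_i\ell$ defines a connection $L_a=\tilde F\ell$.

With this representative the $D_i$ commute, and they preserve a lattice $\Lambda$ of $\tilde F\otimes V_a$. By Lemma \ref{poincare}(b), their common kernel on $\Lambda/s\Lambda$ contains a basis. The lifting principle, applied to their Koszul complex, gives a basis of $\Lambda$ killed by all $D_i$. Each vector of this basis spans a copy of $L_a$.\eop

\subsection{Computing the types}

Let $K=\kk(x)$, with $\kk$ finitely generated over $\mathbf Q$. We represent an element of $F$ by a lower bound for its valuation and a procedure that returns any coefficient. Sums, products and inverses of nonzero elements are then computable. So is the inverse of an invertible matrix, since the search for a pivot terminates.

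\begin{algorithm}\label{alg}\rm (Computing the types of a system)

\noindent{\sc Input}: a finite presentation of an $R$-module $M\ne0$.

\noindent{\sc Output}: the types $a$, the multiplicities $\mu_a$, and the projections onto $V(M)_a$.
\begin{enumerate}
\item Compute $\gr M$ by a Gr\"obner basis. Choose coordinates and generators as in Proposition \ref{loc}.
\item Relations over $K\langle\partial'\rangle$ among elements of $M$ are found by syzygies and elimination. Use them to select a basis $w_1,\dots,w_\mu\in M$ of $V(M)$, to compute the matrices of the $\nabla_i$, and to find the minimal equation of each $w_p$ under each $\nabla_i$.
\item Apply the proof of Lemma \ref{one} to these equations. This gives the components of each $w_p$ of each type for $\nabla_i$, hence the projections $\pi_{i,a_i}$.
\item For each of the finitely many resulting tuples $a$, form $\pi_a=\pi_{1,a_1}\cdots\pi_{c,a_c}$. Search in parallel for pivots in all the $\pi_a$ until the lower bounds for their ranks add up to $\mu$. These bounds are the $\mu_a$.
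\end{enumerate}
\end{algorithm}

\pf The number $\sigma(a)$ depends only on the terms of negative valuation in the $p_m$, so step 3 needs no zero test in $F$. In step 4, $\pi_a$ is the projection onto $V(M)_a$, and the ranks of these projections add up to $\mu$.\eop

\begin{example}\label{ex}\rm
Let $n=3$ and let $M=R/I$, where $I$ is generated by
$$\partial_1^2-x_2^2\partial_3,\qquad x_1\partial_1-x_2\partial_2 .$$
The characteristic variety is $\xi_1=\xi_2=0$, with multiplicity $2$. The two types are given by
$$(\alpha_1,\alpha_2)=\pm(t\xi_3)^{1/2}(x_2,x_1).$$
\end{example}

\begin{example}\rm
The types are not the Puiseux roots of a total symbol. The operator $P=(\partial_1-x_2\partial_2)^2$ has the single type $\alpha=x_2\xi_2$, with multiplicity $2$. However, the total symbol of $t^2P$ is $(\xi_1-x_2\xi_2)^2+tx_2\xi_2$, whose roots are $x_2\xi_2\pm(-tx_2\xi_2)^{1/2}$.
\end{example}

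\section{WKB solutions by eikonal equations}

We keep the notation of section 3. Write $h=s^m$ and consider phases $Q=S/h$, where
$$S=S_0+sS_1+\dots+s^{m-1}S_{m-1}\in U[s].$$
We call $S$ \emph{generic} if the $d$ elements $\eta=\partial'S_0$ are algebraically independent over $K$. In that case we fix a $K$-embedding of fields $\iota:E\to U$ with $\iota(\xi')=\eta$. For $f\in\OO$ we put
$$f(\partial'S)=\sum_\beta\frac1{\beta!}\,\iota(\partial_{\xi'}^\beta f)\,(\partial'S-\eta)^\beta\in U[[s]].$$
Let $N=e^QU((s))$ and $N_0=e^QU[[s]]$.

\begin{lemma}\label{action}
For generic $S$, the action of $B$ on $N$ extends to an action of $F$ such that $\OO N_0\subset N_0$ and $[\partial_i,f]=\partial_i(f)$. For each $f\in\OO$ there is $g_f\in U[[s]]$ such that, for all $u\in U[[s]]$,
\begin{equation}\label{phase}
e^{-Q}f\cdot(e^Qu)\equiv f(\partial'S)u+h\Big(\sum_k(\partial_{\xi_k}f)(\partial'S)\,\partial_ku+g_fu\Big)\pmod{h^2}.
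\end{equation}
\end{lemma}

\pf The ring $U[s][\xi']$ with the product (\ref{star}) acts on $N_0$, with $\xi_k$ acting as $h\partial_k$. Put $\zeta=\xi'-\eta$, and give $\zeta_k$ weight $1$ and $s$ weight $2$. Each derivation lowers weights by at most $1$. So (\ref{star}) respects the filtration by weight and extends to the completion $U[[s,\zeta]]$.

We claim that a polynomial of weight at least $p$ maps $N_0$ into $s^{\lceil p/2\rceil}N_0$. Use induction on $p$. For a monomial divisible by $s$, the claim follows from the case $p-2$. Any other monomial of positive weight has the form
$$\zeta_kg=\zeta_k*g-h\,\partial_kg,$$
where $g$ has weight at least $p-1$ and $\partial_kg$ has weight at least $p-2$. The element $\zeta_k$ acts on amplitudes as $(\partial_kS-\eta_k)+h\partial_k$, which is divisible by $s$. This proves the claim, and the action extends continuously to $U[[s,\zeta]]$.

The Taylor map $f\mapsto\sum\iota(\partial_{\xi'}^\beta f)\zeta^\beta/\beta!$ is a homomorphism $E\to U[[\zeta]]$ of commutative rings, and on $K[\xi']$ it is the inclusion. It therefore commutes with all the derivations on $K(\xi')$, and hence on the algebraic extension $E$. So it induces a homomorphism $\OO\to U[[s,\zeta]]$ for the product (\ref{star}), which defines the action.

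For polynomial symbols the two stated formulas follow from the Leibniz rule, with
$$g_f=\tfrac12\sum_{k,l}(\partial_{\xi_k}\partial_{\xi_l}f)(\partial'S)\,\partial_k\partial_lS.$$
They hold in general by continuity.\eop

\begin{theorem}\label{eik}
Let $M\ne0$ be a finitely generated $\hat R$-module.
\begin{enumerate}
\item[\rm(a)] For generic $S$, we have $\Hom_{\hat R}(M,W_{S/h})\ne0$ if and only if some type $a=\alpha/h$ of $M$ satisfies
\begin{equation}\label{hj}
\partial_iS\equiv\alpha_i(\partial'S)\pmod h\qquad(1\le i\le c).
\end{equation}
\item[\rm(b)] For every type $a$ there are a generic $S\in U[t^{1/q_a}]$ and an embedding $\iota$ satisfying (\ref{hj}).
\end{enumerate}
\end{theorem}

\pf (a) Take $q$ sufficiently divisible. By Lemma \ref{action}, the $\hat R$-homomorphisms $M\to N$ correspond to the $F$-linear maps $\varphi:V(M)\to N$ with $\varphi\nabla_i=\partial_i\varphi$. By (\ref{phase}), the operator $\partial_i-a_i$ on $N$ is multiplication by
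$$\epsilon_i=h^{-1}\big(\partial_iS-\alpha_i(\partial'S)\big)$$
plus an operator preserving $N_0$. Let $\Lambda\subset V(M)_a$ be a lattice stable under all $D_i$.

Suppose that $\varphi(\Lambda)\ne0$. The valuations on $\varphi(\Lambda)$ are bounded below, because $\Lambda$ is finitely generated over $\OO$. Also $\varphi(\Lambda)$ is stable under $\partial_i-a_i$. Applying this operator to an element of least valuation gives $v(\epsilon_i)\ge0$, which is (\ref{hj}).

Conversely assume (\ref{hj}). In a basis $\mathbf w$ of $\Lambda$ write $\nabla_i\mathbf w=(a_i+A_i)\mathbf w$, with $A_i$ a matrix over $\OO$. A map $\varphi$ on $V(M)_a$ is the same as a column in $N^{\mu_a}$ killed by the operators
$$C_i=\partial_i-a_i-A_i .$$
The identity $[\nabla_i,\nabla_j]\mathbf w=0$ gives $[C_i,C_j]=0$. The $C_i$ preserve $N_0^{\mu_a}$. By (\ref{phase}), their reductions modulo $s$ have the form
$$\partial_i-\sum_k\iota(\partial_{\xi_k}\alpha_i|_{s=0})\,\partial_k+\Gamma_i,$$
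with $\Gamma_i$ a matrix over $U$. Lemma \ref{poincare}(b) and the lifting principle give a nonzero solution. Extend it by zero on the other summands of $V(M)$.

(b) Take $q=q_a$ and represent $\alpha_i$ by a polynomial in $s$ of degree less than $m$. Let $\Omega$ be the field generated over $E$ by symbols $S_{p,\beta}$, where $0\le p<m$ and $\beta\in\mathbf N^d$. They are independent indeterminates, except that $S_{0,e_k}=\xi_k$ for the unit vectors $e_k$. Since $\Omega$ is algebraic over the purely transcendental extension $K(S_{p,\beta})$, a derivation of $K$ extends uniquely to $\Omega$ with prescribed values on these symbols.

Extend $\partial_k|_K$ to $\mathsf d_k$ by $\mathsf d_kS_{p,\beta}=S_{p,\beta+e_k}$. Put $S=\sum s^pS_{p,0}$, and use the inclusion $E\subset\Omega$ in place of $\iota$ to write
$$\alpha_i(\mathsf d'S)\equiv\sum_{p<m}s^pg_{ip}\pmod h.$$
Extend $\partial_i|_K$ to $\mathsf d_i$ by $\mathsf d_iS_{p,\beta}=\mathsf d'^{\beta}g_{ip}$. Checking on generators, each $\mathsf d_k$ commutes with all the other derivations. By the chain rule,
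$$\mathsf d_i\mathsf d_jS\equiv\partial_i\alpha_j+\sum_k\partial_{\xi_k}\alpha_j\,\partial_k\alpha_i+\sum_{k,l}\partial_{\xi_k}\alpha_j\,\partial_{\xi_l}\alpha_i\;\mathsf d_k\mathsf d_lS\pmod h,$$
where the derivatives of $\alpha$ are evaluated at $\mathsf d'S$. By (\ref{inv}) the right side is symmetric in $i$ and $j$. Thus $[\mathsf d_i,\mathsf d_j]$ kills every $S_{p,0}$. It also kills $K$ and commutes with the $\mathsf d_k$, so it is zero.

Hence $\Omega$ is a differential extension of $K$ in which (\ref{hj}) holds. It is algebraic over the differential field generated by the $m$ elements $S_{p,0}$. That field embeds in $U$, and the embedding extends to $\Omega$ because $U$ is algebraically closed. The image of $S$ is generic, and the restriction of the embedding to $E$ is the required $\iota$.\eop

We can now prove the main result.

\begin{theorem}\label{main}
The module $W$ of WKB series is an injective cogenerator for left $\hat R$-modules. In particular, let $P$ be any matrix over $\hat R$.
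\begin{enumerate}
\item[\rm(a)] A row of operators kills every $W$-valued solution of $Pu=0$ if and only if it is an $\hat R$-linear combination of the rows of $P$.
\item[\rm(b)] For $W$-valued $f$, the system $Pu=f$ is solvable in $W$ if and only if $Yf=0$ for every row $Y$ over $\hat R$ with $YP=0$.
\end{enumerate}
\end{theorem}

\pf Injectivity is Proposition \ref{inj}. Let $y$ be a nonzero element of a module. By Proposition \ref{loc} and Theorem \ref{dec}, the module $\hat Ry$ has at least one type. By Theorem \ref{eik} it has a nonzero homomorphism to $W$. This homomorphism does not kill $y$, and it extends to the whole module by injectivity. Thus $W$ is a cogenerator.

Statement (a) is this property for the module presented by $P$. In (b), the condition on $f$ says that $YP\mapsto Yf$ is well defined on the row module of $P$. An extension of this map to the free module gives $u$.\eop

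For a system without a parameter, the interesting solutions are those that really depend on $t$. Call a series \emph{oscillatory} if it lies in some $W_{S/t}$ with $S\in U[s]$ and with $\partial_1S_0,\dots,\partial_nS_0$ not all zero. Under the correspondence $G^{(\gamma)}=t^{-\gamma}e^{S/t}$, these are sums of the fractional-derivatives series of \cite{Gr}.

\begin{corollary}\label{grig}
Let $M$ be an $R$-module, with $n$ arbitrary. An element $y\in M$ is killed by all oscillatory solutions of $M$ if and only if $\dim_KRy<\infty$. In particular, a finitely generated $M$ has a nonzero fractional-derivatives series solution if and only if its rank is infinite.
\end{corollary}

\pf If $\dim_KRy=\infty$, then $Ry$ has dimension $d\ge1$. Theorem \ref{eik} with $h=t$ gives a nonzero homomorphism $Ry\to W_{S/t}$ with $\partial'S_0\ne0$. It extends to $M$ by Proposition \ref{inj}.

If $\dim_KRy<\infty$, then $y$ is killed by a monic operator in $K\langle\partial_j\rangle$ for every $j=1,\dots,n$. Suppose that $y$ has a nonzero image in $W_{S/t}$. Comparing the lowest powers of $t$ in these equations gives $\partial_jS_0=0$ for all $j$.\eop

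\begin{example}\rm
In Example \ref{ex}, the eikonal equations (\ref{hj}) are
$$\partial_1S_0=\partial_2S_0=0,\qquad(\partial_1S_1,\partial_2S_1)=\pm(\partial_3S_0)^{1/2}(x_2,x_1).$$
They are solved by $S=\phi(x_3)\pm t^{1/2}x_1x_2\,\phi'(x_3)^{1/2}$. The special choice $\phi=x_3$ gives the exact solutions $\exp(x_3t^{-1}\pm x_1x_2t^{-1/2})$.
\end{example}

\section{Homomorphisms and factors by types}

For non-holonomic modules, $\Hom_R(M,M')$ can be infinite-dimensional. For instance, every polynomial in $\partial_2$ defines an endomorphism of $R/R\partial_1$. We show that, for pure modules, this requires a first integral of the characteristic foliation, whatever the multiplicities are.

Assume that the field $\kk$ of constants of $K$ is algebraically closed. Let $M$ and $M'$ be finitely generated $R$-modules of dimension $d$. Suppose that $M'$ is pure, that is, it has no nonzero submodule of smaller dimension. Choose the coordinates of Proposition \ref{loc} for $M\oplus M'$.

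\begin{theorem}
Suppose that for each common type $a$ of $M$ and $M'$, the only elements of $E$ killed by $X_1,\dots,X_c$ are those of $\kk$. Then
$$\dim_\kk\Hom_R(M,M')\le\sum_a\mu_a(M)\,\mu_a(M').$$
\end{theorem}

By Remark \ref{char}, the hypothesis holds when the common $d$-dimensional components of the characteristic varieties carry no nonconstant rational first integral. It is automatic for $d=0$.

\medskip
\pf The $K\langle\partial'\rangle$-torsion of $M'$ is the kernel of $M'\to V(M')$. It is an $R$-submodule of rank $0$ over $K\langle\partial'\rangle$, so it has dimension less than $d$ and vanishes. Hence $M'$ embeds in a free $K\langle\partial'\rangle$-module, and $K((s))\otimes_KM'\to V(M')$ is injective. Comparing coefficients of powers of $s$, we obtain an injection into the homomorphisms of connections:
$$\kk((s))\otimes_\kk\Hom_R(M,M')\hookrightarrow\bigoplus_a\Hom(V(M)_a,V(M')_a).$$

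Fix $a$, and let $\Lambda$ and $\Lambda'$ be lattices in the two summands that are stable under all $D_i$. Let $H$ be the $\kk[[s]]$-module of homomorphisms mapping $\Lambda$ into $\Lambda'$. Then $H/sH$ embeds in the space of horizontal elements of $\Hom_E(\Lambda/s\Lambda,\Lambda'/s\Lambda')$ for the derivations $X_i$. Horizontal elements that are independent over the constants are independent over $E$. So $\dim_\kk H/sH\le\mu_a(M)\mu_a(M')$. Since $H$ is $s$-adically separated, it is generated by that many elements. Inverting $s$ gives the bound.\eop

Finally let $P\in R$ have order $r\ge1$. After a $\mathbf Q$-linear change and division by an element of $K$, we may assume that $P$ is monic of degree $r$ in $\partial_1$. Then $c=1$, and $V=V(R/RP)$ has the basis $w,\nabla w,\dots,\nabla^{r-1}w$, where $w$ is the class of $1$. Every right factor of $P$ can be normalized in the same way, since its symbol divides that of $P$.

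\begin{algorithm}\rm (Finding all right factors)

\noindent{\sc Input}: an operator $P$ as above, over a field $K$ as in Algorithm \ref{alg}, all of whose types have multiplicity one.

\noindent{\sc Output}: all monic right factors of $P$ in $R$. There are at most $2^r$ of them.
\begin{enumerate}
\item Compute the types and the projections $\pi_a$ by Algorithm \ref{alg}.
\item For each set $\Sigma$ of types, compute the monic equation $P_\Sigma$ of order $|\Sigma|$ satisfied by $\sum_{a\in\Sigma}\pi_aw$ under $\nabla$. Discard the terms of positive valuation in its coefficients.
\item Output the result if its coefficients lie in $K\langle\partial'\rangle\subset F$ and it divides $P$ on the right.
\end{enumerate}
\end{algorithm}

\pf Let $P'$ be a monic right factor. Then $V(R/RP')$ is a quotient of $V$, and $P'$ is the minimal equation of the image of $w$. The space $V$ is a sum of lines of distinct types, so this quotient is the projection onto $\bigoplus_{a\in\Sigma}V_a$ for some $\Sigma$. Hence $P'=P_\Sigma$. Elements of $K\langle\partial'\rangle$ are polynomials in $\xi'/t$ and contain no positive powers of $t$, so step 2 recovers $P'$ exactly.\eop

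If the symbol of $P$ is square-free, the $\alpha$ are already distinct modulo $s$. This is the case treated in \cite{GS}.

\begin{example}\rm
The operator $P=\partial_1^4-\partial_2^2$ has the symbol $\xi_1^4$. Its four types $\alpha=\varepsilon(t\xi_2)^{1/2}$, with $\varepsilon^4=1$, are distinct. Here $P_\Sigma=\prod_{a\in\Sigma}(\nabla-a)$, and the only proper nontrivial monic right factors are $\partial_1^2-\partial_2$ and $\partial_1^2+\partial_2$.
\end{example}

\end{document}
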